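# An elementary proof that $\mathbb S/\!\!/p$ is not an $H\mathbb F_p$-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szymik proved that there is no $E_\infty$ map from $H\mathbb F_p$ to the versal $E_\infty$ ring $\mathbb S/\!\!/p$ of characteristic $p$. His proof uses the topological André–Quillen homology of $H\mathbb F_p$. We give a one-page proof, for all primes, whose only computational inputs are the cohomology of the cyclic group $C_p$ and the degrees of Milnor's generators of the dual Steenrod algebra. Separately, we show that there is not even an $E_3$ map.

## 1. Introduction

Fix a prime $p$ and put $H=H\mathbb F_p$. Homology and cohomology have coefficients in $\mathbb F_p$, and all constructions are derived. The free $E_\infty$ ring on a spectrum $X$ is
$$\mathbb PX=\bigvee_{k\ge0}D_kX,\qquad D_kX=(X^{\wedge k})_{h\Sigma_k}.$$
Let $R=\mathbb S/\!\!/p$ be the pushout of $E_\infty$ rings $\mathbb S\leftarrow\mathbb PS^0\to\mathbb S$, where the two maps send the generator to $0$ and to $p$.

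**Theorem 1** (Szymik [Sz, Theorem 5.3]). *For every prime $p$, there is no $E_\infty$ map $H\mathbb F_p\to\mathbb S/\!\!/p$.*

### Previous proofs

I know of three routes to this theorem.

1. Szymik's proof computes the cotangent complex of $R$. It then quotes the calculation of $\mathrm{TAQ}^{\mathbb S}_*(H;\mathbb F_p)$ by Kriz and Basterra–Mandell (see [La]) to show that $H$ is not a retract of $R$. Antolín-Camarena and Barthel [AB] later gave a conceptual treatment of $R$ as a Thom spectrum and of its cotangent complex. The hard input to this route, however, is the calculation for $H$.
2. For $p=2$, Szymik also deduces the theorem from Gilmour's result that there is no $E_\infty$ map $H\to MO$. The proof of that result in [Ba, Proposition 7.5] uses Kochman's calculation of the Dyer–Lashof operations on $H_*BO$.
3. The theorem also follows from the calculation of the low homotopy groups and self-maps of $R$ in [Sz, Proposition 3.8 and Corollary 3.9]. This uses Steinberger's splitting theorem, the structure theorem for $H_*\mathbb PS^1$ over the Dyer–Lashof algebra, and Milnor's theorem.

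### What is new

The proof in Section 2 uses no André–Quillen theory, Thom spectra or splitting theorem, and no result about Dyer–Lashof operations. We observe that an $E_\infty$ map $H\to R$ would be surjective on homology for formal reasons. A single nonzero homology group of $\Sigma_p$ rules this out.

Two ideas are borrowed. Step 1 below is [Sz, Proposition 3.2], and we include its short proof. Comparing degrees of indecomposables is an idea of Hu–Kriz–May [HKM, Proposition 2.11], also used in route 2. The degree in which we work is that of the first higher homotopy group found in route 3.

Section 2 is the entire proof of Theorem 1. Sections 3–5 are optional complements. They remove the appeal to Milnor's theorem, reprove Szymik's result that $MO$ is not polynomial over $\mathbb S/\!\!/2$, and sharpen Theorem 1 to $E_3$ maps. To my knowledge, the $E_3$ statement has not been recorded before.

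## 2. The proof

An element of a connected graded algebra is *decomposable* if it is a sum of products of two elements of positive degree, and *indecomposable* otherwise. Put
$$d=4p-4.$$
We need two classical facts.

**(A) Every element of degree $d$ in $H_*H$ is decomposable.**

By Milnor [Mi], $H_*H$ has algebra generators in degrees $2^i-1$ if $p=2$, and in degrees $2p^i-2$ and $2p^i-1$ if $p$ is odd. In neither case is there a generator of degree strictly between $2p-1$ and $2p^2-2$. The number $d$ lies in this gap.

**(B) The group $H_{3p-4}(\Sigma_p;\mathrm{sgn})$ is nonzero**, where $\mathrm{sgn}$ is the sign representation over $\mathbb F_p$.

For $p=2$ this group is $H_2(\mathbb RP^\infty)$. For odd $p$, the stable elements theorem [Br, III.10.3] identifies its dual with
$$\bigl(H^{3p-4}(C_p)\otimes\mathrm{sgn}\bigr)^{\mathbb F_p^\times}.$$
A generator $g$ of $\mathbb F_p^\times$ permutes $\mathbb F_p$ as a $(p-1)$-cycle, so it has sign $-1$. It acts on $H^{2j-1}(C_p)\cong\mathbb F_p$ by $g^j$. For $j=3(p-1)/2$ we have $2j-1=3p-4$ and $g^j=-1$. The two signs cancel, which proves (B).

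### Step 1. The $H$-algebra $H\wedge R$ is free on a class of degree one.

Smash the defining pushout of $R$ with $H$. Since $p=0$ in $\pi_0H$, the two resulting $H$-algebra maps $H\wedge\mathbb PS^0\to H$ are homotopic. We may therefore take both to send the generator to $0$. As $\mathbb P$ preserves pushouts, we obtain an equivalence of $E_\infty$ $H$-algebras
$$H\wedge R\simeq H\wedge\mathbb PS^1.$$
Thus the ring $B=H_*R$ has a second grading, by *weight*:
$$B=\bigoplus_{k\ge0}B(k),\qquad B(k)_n=H_n(D_kS^1)=H_{n-k}(\Sigma_k;\mathrm{sgn}).\tag{1}$$
Weights add under multiplication. By (1), $B_0=B(0)=\mathbb F_p$, and $B_1$ is spanned by the free generator $a$.

### Step 2. If $f\colon E\to R$ is an $E_\infty$ map and $p=0$ in $\pi_0E$, then $f_*\colon H_*E\to B$ is onto.

The unit of $E$ extends over the Moore spectrum $\mathbb S/p$. So there is a class $x\in H_1E$ with Bockstein $\beta x=1$. Then $\beta f_*x=1\neq0$, so $f_*x$ is a nonzero element of $B_1$. Rescale $x$ so that $f_*x=a$.

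By freeness, there is an $H$-algebra map $\sigma\colon H\wedge R\to H\wedge E$ sending $a$ to $x$. The composite $(H\wedge f)\sigma$ fixes $a$, so by freeness again it is homotopic to the identity. Hence $f_*\sigma_*=\mathrm{id}$.

### Step 3. The ring $B$ has an indecomposable element $b$ of degree $d$.

For $k<p$ the order of $\Sigma_k$ is prime to $p$, so $B(k)$ is concentrated in degree $k$. Every decomposable element of weight $p$ therefore lies in degree $p$. By (1) and (B), there is a nonzero element $b\in B(p)_d$. It is indecomposable because $d>p$.

### Proof of Theorem 1

By Step 2, an $E_\infty$ map $H\to R$ would induce a surjection of graded rings $H_*H\to B$. By (A), every element of $B_d$ would then be decomposable. This contradicts Step 3. ∎

## 3. Doing without Milnor's theorem

One can avoid computing $H_*H$ altogether. In place of (A), we use Quillen's detection lemma [Q, §3]: for a finite group $G$, the restriction map
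$$H^*(G\wr C_p)\to H^*(G^p)\times H^*(G\times C_p)$$
is injective. Here $G$ is embedded diagonally in $G^p$ in the second factor.

Suppose that $f\colon H\to R$ is an $E_\infty$ map. Let $u$ generate $H^1(BC_p)$, and put
$$V=C_p\times C_p,\qquad X=\Sigma^{-2}\Sigma^\infty_+BV.$$
The class $u\times u$ is a map $y\colon X\to H$. Since $\beta y\ne0$, the class $x$ in Step 2 can be chosen of the form $y_*x'$ with $x'\in H_1X$. The weight $p$ part of $\sigma$ then factors as
$$H\wedge D_pS^1\longrightarrow H\wedge D_pX\xrightarrow{H\wedge z}H\wedge H.\tag{2}$$
The first map is the $H$-linear extended power of $x'$, and $z$ is the composite $D_pX\to D_pH\to H$.

Let $\theta\colon H_dH\to\mathbb F_p$ be any linear form that kills decomposables, and regard it as a stable cohomology operation of degree $d$. Its pullback along the multiplication $H\wedge H\to H$ is $\theta\otimes1+1\otimes\theta$. So $\theta$ acts as a derivation. We show in three stages that it acts by zero on $H^*(D_pX)$.

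- The classes $u$ and $\beta u$ are primitive in the Hopf algebra $H^*(BC_p)$, hence so are their images under $\theta$. These images have degrees $4p-3$ and $2(2p-1)$, whereas nonzero primitives occur only in degrees $1$ and $2p^i$. So $\theta$ kills $u$ and $\beta u$. It therefore kills the cohomology of every elementary abelian $p$-group, and by Quillen's lemma that of $V\wr C_p$.
- There are injections $\widetilde H^*MU(k)\to H^*BU(k)\to H^*(BC_p^k)$. So $\theta$ kills the Thom class $U_\xi$ of every complex vector bundle $\xi$. Applying $\theta$ to $U_\xi U_{-\xi}=1$ shows that it also kills $U_{-\xi}$.
- The spectrum $(X^{\wedge p})_{hC_p}$ is the Thom spectrum of $-\xi$ over $B(V\wr C_p)$, where $\xi$ comes from the permutation representation $\mathbb C^p$. So $\theta$ kills its cohomology. By transfer, that cohomology contains $H^*(D_pX)$.

In particular $\theta z=0$, and (2) shows that the linear form $\theta$ vanishes on $\sigma_*b$. Since $\theta$ was arbitrary, $\sigma_*b$ is decomposable. Then so is $b=f_*\sigma_*b$, contradicting Step 3. ∎

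## 4. Unoriented bordism

Steps 2 and 3 also give the following result, for which Szymik uses Kochman's calculation.

**Proposition 2** ([Sz, Proposition 5.10 and Corollary 5.11]). *There is no $E_\infty$ map $MO\to\mathbb S/\!\!/2$. Hence $MO$ is not equivalent to a free algebra $\mathbb S/\!\!/2\wedge\mathbb PX$.*

*Proof.* Take $p=2$. Let $j\colon QS^1\to BO$ be the infinite loop map extending the Möbius class. Its Thom spectrum $T$ is an $E_\infty$ ring with an $E_\infty$ map to $MO$ [LMS, IX.7]. The unit of $T$ factors through the Thom spectrum $\mathbb S/2$ of the Möbius class, so $2=0$ in $\pi_0T$.

The ring $H_*BO$ is polynomial with one generator in each positive degree. Its decomposables in degree $4$ are therefore exactly the kernel of the nonzero primitive class $w_1^4$. Since $H_1(QS^1;\mathbb Z)=\mathbb Z$, the class $j^*w_1$ lifts to integral cohomology, and so
$$j^*w_1^2=\mathrm{Sq}^1j^*w_1=0.$$
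Thus $j_*H_4(QS^1)$ consists of decomposables. The Thom isomorphism is natural and multiplicative, so the same holds for the image of $H_4T\to H_4MO$.

Given an $E_\infty$ map $MO\to R$, the composite $T\to MO\to R$ would therefore miss the class $b$ in homology. This contradicts Step 2. The second assertion follows because a free $R$-algebra has an augmentation to $R$. ∎

## 5. The sharp form of Theorem 1

An $E_2$ map $H\to R$ exists by the Hopkins–Mahowald theorem, which says that $H$ is the free $E_2$ ring with a nullhomotopy of $p$. See [AB, Theorem 5.1] and [Sz, Remark 5.4]. This is the best possible.

**Theorem 3.** *For every prime $p$, there is no $E_3$ map $H\mathbb F_p\to\mathbb S/\!\!/p$.*

For this stronger statement we use a deeper input, Bökstedt's theorem [KN, Theorem 1.1]: the ring $\pi_*(H\wedge_{H\wedge H}H)$ is polynomial on one generator of degree $2$.

*Proof.* We use the following standard properties of $\mathrm{Bar}\,A=H\wedge_AH$. It takes augmented $E_n$ $H$-algebras to augmented $E_{n-1}$ $H$-algebras [Lu, §5.2]. Its homotopy is naturally a coalgebra, and there is a spectral sequence of coalgebras
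$$\mathrm{Tor}^{\pi_*A}(\mathbb F_p,\mathbb F_p)\Longrightarrow\pi_*\mathrm{Bar}\,A.$$
If the augmentation ideal of $\pi_*A$ vanishes below degree $m\ge1$, this gives a natural isomorphism $\pi_{m+1}\mathrm{Bar}\,A\cong\pi_mA$.

An $E_3$ map $H\to R$ induces a map of $E_3$ $H$-algebras $H\wedge H\to H\wedge\mathbb PS^1$. Both algebras are augmented by truncation to $\pi_0$. The map is nonzero on $\pi_1$, by the Bockstein argument in Step 2. Apply $\mathrm{Bar}$ three times.

On the source, the first application gives a polynomial algebra on a class of degree $2$, by Bökstedt's theorem. The second gives an exterior algebra on a class of degree $3$. The third gives the coalgebra $\Gamma$ with basis $\gamma_i$ in degree $4i$, for $i\geq 0$, and coproduct
$$\Delta\gamma_k=\sum_{i+j=k}\gamma_i\otimes\gamma_j.$$
The two spectral sequences involved collapse for degree reasons.

On the target, since $\mathbb P$ preserves pushouts, we obtain $C=H_*\mathbb PS^4$, with coproduct induced by the pinch map of $S^4$. This coproduct is a weight-preserving ring map, and the generator $c\in C_4$ is primitive.

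We now have a coalgebra map $\Gamma\to C$ that takes $\gamma_1$ to a nonzero multiple of $c$. The $p$-fold coproduct of $\gamma_p$ has component $\gamma_1^{\otimes p}$ in $\Gamma_4^{\otimes p}$. So the corresponding component $C_{4p}\to C_4^{\otimes p}$ of the $p$-fold coproduct of $C$ must be nonzero.

Only the weight $p$ part of $C_{4p}$ can contribute to this component, and that part is spanned by $c^p$. Since $c$ is primitive, $c^p$ is sent to $p!\,c^{\otimes p}=0$. This is a contradiction. ∎
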